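\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}\newcommand{\pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fa}{\mathfrak{a}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Frac}{Frac}
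\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\wt}{wt}

\title[Reductive envelopes and K-semistability]{Reductive envelopes, the Jacobson--Morozov filtration and K-semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of Matsushima's theorem for K-semistable klt varieties with an arbitrary polarisation. The Lie algebra of the automorphism group, which need not be reductive, always degenerates to a subalgebra of a reductive Lie algebra acting faithfully on a variety of the same dimension. The degeneration is built from Jacobson--Morozov filtrations of an adjoint ring, whose graded rings we show to be reduced. As an application, the automorphism group of a K-semistable $n$-fold other than $\pr^n$ has dimension at most $n^2+2$.
\end{abstract}

\maketitle

By the theorem of Matsushima \cite{Ma} and Lichnerowicz, a polarised manifold $(X,L)$ with a constant scalar curvature K\"ahler metric has reductive automorphism group. It is natural to ask what K-stability alone says about this group.

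For anticanonically polarised Fano varieties the answer is known. A K-polystable Fano variety has reductive automorphism group \cite{ABHX}, and a K-semistable one degenerates to a K-polystable one \cite{LWX}. So the vector fields on a K-semistable Fano variety become part of a reductive Lie algebra after a degeneration. Both results rest on finite generation.

Much less is known for other polarisations. Codogni and Dervan \cite{CD} conjectured that a variety with non-reductive automorphism group is destabilised by its Loewy filtration, and verified this in examples. Ito \cite{It} found a counterexample. Dervan and Reboulet \cite{DR} constrain the automorphism group under the stronger hypothesis of uniform K-polystability with respect to arcs. Abban, Cascini and Cheltsov \cite{ACC} prove reductivity for K-polystable polarised smooth Fano threefolds, using the classification. In general no K-polystable degeneration is available, and the examples of Tian and Zhang \cite{TZ} show that K-semistable manifolds can behave quite unlike Fano ones.

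Our main result is that the conclusion about vector fields nevertheless holds for every polarisation.

\begin{theorem}\label{main}
Let $(X,L)$ be a K-semistable polarised klt variety of dimension $n$. Then there are a connected reductive group $H$, acting faithfully on a projective variety $Y$ of dimension $n$, and a filtration of the Lie algebra $\aut(X,L)$, such that $\gr\aut(X,L)$ is isomorphic to a Lie subalgebra of $\operatorname{Lie}H$.
\end{theorem}

The variety $Y$ is reached by finitely many degenerations along valuations. Each of them completes a nilpotent vector field to an $\fsl_2$-triple. The filtration responsible, which takes the place of the Loewy filtration, is the \emph{Jacobson--Morozov filtration} of Section \ref{functorial}.

\begin{theorem}\label{JM}
Let $(X,L)$ be as in Theorem \ref{main}, and let $t>0$ be rational with $L+tK_X$ ample. Let $B$ be the section ring of a sufficiently divisible multiple of $L+tK_X$. For any $\mathbb G_a$-action on $X$, the graded ring of the Jacobson--Morozov filtration of $B$ is reduced and has finitely many irreducible components. These correspond to divisorial or trivial valuations, which all induce the same filtration of $\aut(X,L)$.
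\end{theorem}

Both theorems give tests for K-instability in which no Donaldson--Futaki invariant has to be computed. In Section \ref{examples} we deduce the following.

\begin{theorem}\label{applications}
Let $(X,L)$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $X$ is toric and its Demazure roots span the character space, then $X$ is a product of projective spaces.
\item[(ii)] If $X\not\cong\pr^n$, then $\dim\Aut(X,L)\le n^2+2$.
\item[(iii)] Solvable subgroups of $\Aut(X,L)$ have dimension at most $n(n+3)/2$.
\end{itemize}
\end{theorem}

The bounds are attained by $\pr^1\times\pr^{n-1}$ and $\pr^n$ respectively. We do not prove that our filtrations are finitely generated, or that $\aut(X,L)$ itself embeds in $\operatorname{Lie}H$. The substitute for finite generation is an exact formula for the filtrations on adjoint linear systems. One inequality in it comes from positivity of direct images, and the other from K-semistability.

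\

\noindent {\bf Notation and conventions:} We work over $\C$. Throughout, $(X,L)$ is a K-semistable polarised variety of dimension $n$, with $K_X$ $\Q$-Cartier and klt singularities. After scaling $L$, we fix $r>0$ such that $rK_X$ is Cartier and both $L$ and $M=L+rK_X$ are very ample and projectively normal. Any $t$ as in Theorem \ref{JM} arises in this way. We set
$$R_{a,b}=H^0(X,aM+bL),\qquad R=\bigoplus_b R_{0,b},\qquad B=\bigoplus_a R_{a,0}.$$
Let $G$ be the identity component of the group of automorphisms of $X$ together with a lift to $L$, and let $\fg$ be its Lie algebra. Thus $\aut(X,L)=\fg/\C$. The subgroup generated by unipotent elements is $G^u$, and $G/G^u$ is a torus.

\section{Preliminaries on K-semistability}

\subsection{Filtrations and valuations}

We regard a decreasing filtration of a vector space as the function $\chi$ sending a vector to its weight. Weights are integers unless stated otherwise. The leading term of $s$ in $\gr_\chi$ is written $\bar s$. Any two filtrations have a common diagonalising basis. For a filtration $\chi$ of $B$ and $D\in\fg$ we set
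$$\chi(D)=\inf_s\,(\chi(Ds)-\chi(s)).$$
If $\chi$ is multiplicative and $\chi(D)$ is finite, then $D$ induces a non-zero derivation of $\gr_\chi B$, its \emph{leading term}. We use freely that derivations preserve minimal primes in characteristic zero.

We recall some facts from \cite{BHJ,BJ1,BJ2}. Let $X^{\rm an}$ be the compact space of semivaluations on $X$. The log discrepancy $A\colon X^{\rm an}\to[0,\infty]$ is the largest lower semicontinuous extension of the usual one on divisorial valuations. If $A(v)<\infty$, then $v$ is a valuation and $v(s)=O(k)$ for non-zero $s\in R_k$.

For an ample $\Q$-line bundle $L'$, test configurations correspond to the functions
$$\varphi(v)=k^{-1}\max_i(\lambda_i-v(s_i)),$$
where $\lambda_i\in\Q$ and the $s_i\in H^0(kL')$ have no common zero. We denote this set by $\cH(L')$. The energy $\cE$ is concave on $\cH(L')$, and its derivative at $\varphi$ is the probability measure $\MA(\varphi)$.

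The \emph{volume} of a linearly bounded, multiplicative, real-valued filtration $\chi$ is the limit of $k^{-1}$ times its mean weight in degree $k$. The filtration $s\mapsto\inf_v(v(s)+k\varphi(v))$ has volume $\cE(\varphi)$. Conversely, the \emph{approximants}
$$\varphi_l(v)=l^{-1}\max_{s\in H^0(lL')\setminus0}(\lfloor\chi(s)\rfloor-v(s))$$
satisfy $\cE(\varphi_l)\to\vol(\chi)$.

We also use Newton--Okounkov bodies \cite{KK}. Let $E$ be a graded domain with $\dim E_m=O(m^n)$, whose fraction field is finitely generated of transcendence degree $n+1$. A flag valuation attaches to $E$ a semigroup in $\Z^{1+n}$, whose closed cone has bounded slices. Along the degrees that occur, $m^{-n}\dim E_m$ has a positive limit $e(E)$. It depends only on this cone and on the group generated by the semigroup.

\subsection{Perturbing the polarisation}

The energy of a probability measure $\mu$ on $X^{\rm an}$ is
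$$\|\mu\|_{L'}=\sup_{\varphi\in\cH(L')}\Big(\cE(\varphi)-\int\varphi\,d\mu\Big).$$
When it is finite, Boucksom and Jonsson \cite[Theorems 2.12 and 2.15]{BJ3} prove that
\begin{equation}\label{BJ}
\|\mu\|_{L+tK_X}=\|\mu\|_L+t\nabla(\mu)+O(t^{1+\alpha})\|\mu\|_L.
\end{equation}
Here $\alpha>0$ and the implied constant are independent of $\mu$, and $\nabla$ is continuous in the strong topology. Put $\beta(\mu)=\int A\,d\mu+\nabla(\mu)$. Then $\beta(\MA(\varphi))$ is the non-Archimedean Mabuchi functional, so it is non-negative for $\varphi\in\cH(L)$ by K-semistability.

For smooth $X$ the next statement is due to Trusiani \cite{Tr}. We give a proof for klt $X$. The envelopes in it are close to the log discrepancy models of \cite{DZ}.

\begin{proposition}\label{beta}
We have $\beta(\mu)\ge0$ for every $\mu$ of finite energy.
\end{proposition}

\begin{proof}
We may assume $\int A\,d\mu<\infty$. Choose a maximising sequence, that is, $\varphi_l\in\cH(L)$ with $\sup\varphi_l=0$ and
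$$\delta_l:=\|\mu\|_L-\cE(\varphi_l)+\int\varphi_l\,d\mu\to0.$$
Choose positive rationals $t_l\to0$ with $\delta_l/t_l\to0$, and an integer $C>0$ with $CL-K_X$ ample. We drop the index $l$ and set $g=(1-Ct)\varphi+tA$.

Let $\cY\to X\times\mathbb A^1$ be an equivariant log resolution on which $\varphi$ is given by a semiample $\Q$-divisor $\mathcal L$. Write $\cY_0=\sum b_iE_i$, and let $v_i$ be the restriction of $b_i^{-1}\ord_{E_i}$ to $X$. Let $F_j$ be the horizontal exceptional divisors. For small rational $\eta>0$, the divisor
$$L+\sum b_ig(v_i)E_i+t\sum(A(F_j)-\eta)F_j$$
is $\Q$-linearly equivalent to
$$t\Big(K_\cY+\cY_{0,\rm red}-\eta\cY_0+(1-\eta)\sum F_j\Big)+(1-Ct)\mathcal L+t(CL-K_X).$$
The boundary is klt, and the remaining terms are semiample and big over $\mathbb A^1$. So the section ring is finitely generated \cite{BCHM}.

Its ample model is a test configuration for $(X,L)$. It corresponds to the largest $\psi\in\cH(L)$ with $\psi(v_i)\le g(v_i)$ for all $i$. In particular $\psi\ge(1-Ct)\varphi$. The measure $\nu=\MA(\psi)$ is carried by the $v_i$ for which $E_i$ is not contracted, and $\psi=g$ at these points. Since $(\cY,\cY_{0,\rm red}+(1-\eta)\sum F_j)$ is log canonical, the section ring is the same on all higher resolutions. Hence $\psi\le g$ everywhere.

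Concavity gives $\cE(\varphi)\le\cE(\psi)+t\int(C\varphi-A)\,d\nu$, while $\cE(\psi)\le\|\mu\|_L+\int g\,d\mu$. Therefore
\begin{equation}\label{entropy}
\int(A-C\varphi)\,d\nu\le\int(A-C\varphi)\,d\mu+\delta/t.
\end{equation}
Moreover
$$\cE(\psi)-\int\psi\,d\mu\ge(1-Ct)\Big(\cE(\varphi)-\int\varphi\,d\mu\Big)-t\int A\,d\mu,$$
so $(\psi_l)$ is also maximising. By \cite{BJ1}, it follows that $\nu_l\to\mu$ strongly. As the $\varphi_l$ have bounded energy, $\int\varphi_l\,d(\nu_l-\mu)\to0$. Now \eqref{entropy} gives $\beta(\mu)\ge\limsup\beta(\nu_l)\ge0$.
\end{proof}

K-semistability will be used only through the following consequence.

\begin{proposition}\label{flow}
There is a constant $C$ with the following property. For every small rational $t>0$ and every $\varphi\in\cH(L)$, some $\psi\in\cH(L+tK_X)$ satisfies
$$\psi\le\varphi+tA,\qquad \cE(\psi)\ge\cE(\varphi)-Ct^{1+\alpha}(1+\sup|\varphi|).$$
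\end{proposition}

\begin{proof}
The function $\cE(\psi)+\int(\varphi+tA-\psi)\,d\mu$ is concave in $\psi$, and affine and lower semicontinuous in $\mu$. By the minimax theorem,
$$\sup_{\psi\le\varphi+tA}\cE(\psi)=\inf_\mu\Big(\int(\varphi+tA)\,d\mu+\|\mu\|_{L+tK_X}\Big).$$
By \eqref{BJ} and Proposition \ref{beta}, the bracket is at least $\int\varphi\,d\mu+(1-\epsilon)\|\mu\|_L$ with $\epsilon=O(t^{1+\alpha})$. This is at least $(1-\epsilon)\cE(\varphi)+\epsilon\inf\varphi$.
\end{proof}

\subsection{Plurisubharmonic functions on quasi-affine varieties}

\begin{lemma}\label{psh}
Let $F$ be a continuous plurisubharmonic function of at most logarithmic growth on a smooth quasi-affine variety $\Omega$. Let $\gamma\colon\C^*\to\Omega$ be a morphism such that every regular function on $\Omega$ is bounded along $\gamma(t)$ as $t\to0$. Then $F(\gamma(t))\le o(\log|t|^{-1})$.
\end{lemma}

\begin{proof}
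Take a smooth projective compactification with boundary divisor $Z$. Then $F$ defines a semipositive singular metric on $\mathcal O(qZ)$ for some $q$. We use the standard consequence of the Ohsawa--Takegoshi theorem \cite{Dem}: there are a Hermitian ample bundle $N$ and a constant $C$ such that, for all $j\geq 1$ and $z\in\Omega$, some section of $N+jqZ$ has norm $1$ at $z$ and $L^2$-norm at most $C$. Hence $e^{jF}\le C_j\max_i|f_i|_N$ for finitely many algebraic sections $f_i$ of $N|_\Omega$, depending on $j$.

Since $\Omega$ is quasi-affine, $N^{-1}|_\Omega$ has a section $\theta$ which is not identically zero along $\gamma$. The functions $\theta f_i$ are regular, so
$$jF(\gamma(t))\le O(1)-\log|\theta(\gamma(t))|\le O(1)+C'\log|t|^{-1},$$
with $C'$ independent of $j$. Let $j\to\infty$.
\end{proof}

\section{The Jacobson--Morozov filtration}\label{functorial}

\subsection{The filtration of a module}

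Let $N$ be a nilpotent endomorphism of a finite-dimensional space $V$. Complete it to an $\fsl_2$-triple $(N,h,N^-)$ with $[h,N]=2N$. The \emph{Jacobson--Morozov filtration} $W=W_N$ is defined by declaring that $W(s)\ge j$ when $s$ is a sum of eigenvectors of $h$ with eigenvalues at least $j$. Up to indexing it is the monodromy filtration of \cite[1.6]{De}.

It depends only on $N$ and is compatible with tensor products. Linear maps commuting with $N$ do not decrease it. If $Ne=0$, then $W(e)$ is the largest $j$ with $e\in N^jV$.

Suppose that $N$ is a derivation of a graded algebra $\cA$, and is a nilpotent endomorphism of each finite-dimensional piece $\cA_m$. Then $W$ is multiplicative. Multiplication on $\gr_W\cA$ commutes with $N$ and $h$, hence also with $N^-$. So $\fsl_2$ acts on $\gr_W\cA$ by derivations.

To iterate this construction we need a larger class of filtrations. Let $\K=\bigcup_q\C((\tau^{1/q}))$. A \emph{norm} on $V\otimes\K$ is a function of the form $c(\sum a_ie_i)=\min(\ord a_i+c(e_i))$ for some basis, with $c(e_i)\in\Q$. Put $\gr_cV=\{c\ge0\}/\{c>0\}$. A filtration of $V$ extends to a norm with the same graded space.

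Two norms $c,c'$ have a common diagonalising basis, and averaging the weights defines their \emph{midpoint}. The norm $c'$ induces a filtration of $\gr_cV$,
$$\lambda_{c,c'}(\bar s)=\max\{c'(s): s\text{ lifts }\bar s\}.$$
Both $\gr_{\lambda_{c,c'}}\gr_cV$ and $\gr_{\lambda_{c',c}}\gr_{c'}V$ are canonically the graded space of the midpoint. This way of comparing two lattices is the one used in \cite{BX,ABHX}.

\begin{definition}
A \emph{functorial norm} assigns a norm to each finite-dimensional $G$-module, compatibly with tensor products, so that $G^u$-equivariant linear maps do not decrease it. We require all the unit balls to be defined over one field $\C((\tau^{1/q}))$. A \emph{functorial filtration} is a functorial norm given by filtrations.
\end{definition}

For nilpotent $D\in\fg$, the filtration $W_D$ is functorial. Midpoints of functorial norms are functorial. If $c$ is functorial and $o$ is the trivial filtration, then a positive multiple of $\lambda_{o,c}$ is a functorial filtration.

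Let $\chi$ be a functorial filtration. It is multiplicative on $\bigoplus R_{a,b}$, and $\chi(D)$ is finite for non-zero $D\in\fg$. Its total weight on each module is zero, because $G^u$ acts trivially on determinants. It is also linearly bounded. The lower bound follows from finite generation of the ring, and the upper bound from comparing the total weights of $sR_{a,b}\subset R_{2a,2b}$ for $s\in R_{a,b}$.

\begin{lemma}\label{move}
Let $\chi$ be a functorial filtration, $\cA=\gr_\chi B$, $D\in\fg\setminus 0$ and $j=\chi(D)$. Suppose that the leading term $N$ of $D$ is nilpotent on $\cA_1$. Fix $m$, let $\epsilon>0$ be small and rational, and put $u=\exp(\tau^{-j-\epsilon}D)$ and $\lambda=\lambda_{\chi,u\chi}$.
\begin{itemize}
\item[(i)] We have $\lambda=\epsilon W_N$ in degrees at most $m$. The same holds for any filtration $y$ of $B$ with $y(D)=j$ in place of $\chi$.
\item[(ii)] There is a functorial filtration $\chi'$ such that $\gr_{\chi'}B$ is an associated graded algebra of $\gr_\lambda\cA$. In degrees at most $m$, it is a positive multiple of $s\mapsto\chi(s)+\frac\epsilon2W_N(\bar s)$.
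\end{itemize}
\end{lemma}

\begin{proof}
If $j\ge0$ then $D$ is nilpotent. So in all cases the eigenvalues of $\tau^{-j-\epsilon}D$ vanish or have positive order. Thus $u\in G(\K)$ is defined, and characters take unit values on it. A $G^u$-equivariant map is a sum of $G$-eigenvectors, so $u\chi$ is functorial.

Choose a basis $e_i$ of $B_{\le m}$ which diagonalises $\chi$, and whose leading terms are eigenvectors of $h$. In the basis $\tau^{-\chi(e_i)}e_i$ we have $\tau^{-j}D=N+O(\tau)$. Hence $u=\exp(\tau^{-\epsilon}N)(1+O(\tau^{1-C\epsilon}))$, with $C$ independent of $\epsilon$. The identity
$$\begin{pmatrix}1&a\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}\begin{pmatrix}a^{-1}&1\\-1&0\end{pmatrix}$$
then gives $u\chi=\exp(\tau^\epsilon N^-)\tau^{-\epsilon h}\chi$ on $B_{\le m}$. This proves (i), and the argument for $y$ is identical.

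Let $c$ be the midpoint of $\chi$ and $u\chi$. On $B_{\le m}$ it equals $\tau^{-\epsilon h/2}\chi$, since $\exp(\tau^\epsilon N^-)$ fixes this norm. For (ii), take $\chi'$ to be a multiple of $\lambda_{o,c}$.
\end{proof}

\subsection{The filtration of the adjoint ring}

Fix a functorial filtration $\chi$. Let $\varphi_l$ be its approximants on $R$ and let $\varphi=\sup\varphi_l$. For $v$ with $A(v)<\infty$ and $s\in R_{a,b}$, put
$$\tilde v(s)=v(s)+arA(v)+(a+b)\varphi(v).$$
The next two propositions show that $\chi=\min_v\tilde v$ when $a\ge1$.

\begin{proposition}\label{lower}
For $a\ge1$, $s\in R_{a,b}$ and $l\ge1$, we have
$$\chi(s)\ge\nu:=\inf_v\big(v(s)+arA(v)+(a+b)\varphi_l(v)\big).$$
\end{proposition}

\begin{proof}
Put $m=ar$, $k=a+b$, $V_1=R_l$ and $V_2=H^0(mK_X+kL)$. Fix bases $e_i$ of $V_1$ and $V_2$ which diagonalise $\chi$, and declare them orthonormal. For $g\in\Gamma=GL(V_1)\times GL(V_2)$, let $|V_j|^2_g=\sum|ge_i|^2$ be the pointwise sum over the basis of $V_j$. Following the method of \cite{BP}, define a Hermitian norm on $V_2$ by
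$$\|\eta\|_g^2=\int_X|\eta|^2\,|V_2|_g^{-2(m-1)/m}\,|V_1|_g^{-2k/(ml)}.$$
The integrand is a measure on $X$, of finite mass because $X$ is klt.

On a resolution of $X$, this is the $L^2$-metric on adjoint sections of a line bundle whose metric is semipositive, jointly in $g$, and has trivial multiplier ideal. By positivity of direct images \cite{BP}, \cite[Theorem 21.1]{HPS}, the logarithm of the dual norm of any holomorphic section is plurisubharmonic. So
$$F(g)=\log\sup_{\eta\ne0}\frac{|g^{-1}\eta|}{\|\eta\|_g}$$
is continuous and plurisubharmonic, where $|g^{-1}\eta|$ is the fixed norm on $V_2$.

The function $F$ descends to $\Omega=G^u\backslash\Gamma$, which is quasi-affine because $G^u$ has no characters \cite{Gr}. We have $F(g)\le C\log(2+|g|+|g^{-1}|)$, so $F$ has logarithmic growth on $\Omega$ by the \L ojasiewicz inequality.

Let $g(t)e_i=t^{-\chi(e_i)}e_i$. A regular function on $\Omega$ has the form $\langle\xi,g^{-1}w\rangle$, with $w$ a $G^u$-invariant vector in a $\Gamma$-module. Functoriality gives $\chi(w)\ge0$, so this function is bounded along $g(t)$. By Lemma \ref{psh}, $e^{F(g(t))}\le t^{-o(1)}$ as $t\to0^+$.

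The pointwise bound $|s|\le|g^{-1}s|\,|V_2|_g$ and the definition of $F$ give
$$|g^{-1}s|^{2/m}\le e^{2F(g)}\int_X|s|^{2/m}|V_1|_g^{-2k/(ml)}.$$
At $g(t)$ the left side is comparable to $t^{2\chi(s)/m}$. To estimate the integral, take a log resolution of $X$, $s$ and the $e_i$, and substitute $|z_i|=t^{w_i}$ in local coordinates. Up to a power of $|\log t|$, the integrand becomes
$$t^{\frac2m(v(s)+mA(v)+k\varphi_l(v))}\,dw,$$
where $v$ is the monomial valuation with weights $w$. The exponent grows linearly in $w$, so the integral is at most $t^{2\nu/m-o(1)}$. Hence $\chi(s)\ge\nu$.
\end{proof}

\begin{proposition}\label{upper}
If $A(v)<\infty$, then $\chi\le\tilde v$ on every $R_{a,b}$.
\end{proposition}

\begin{proof}
For $a=0$ this is the definition of $\varphi$. Suppose that $\gamma=\chi(\sigma)-\tilde v(\sigma)>0$ for some $\sigma\in R_{a_0,b_0}$ with $a_0\ge1$. For $\delta>0$, consider the multiplicative filtration
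$$\chi^\delta=\min(\chi,\tilde v-\delta k),\qquad k=a+b.$$
Let $-\ell(t)$ be its volume on $L+tK_X$, that is, along the ray $ar/k=t$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the values of $\chi-\tilde v$ on a common diagonalising basis of $R_{a,b}$. Since $\chi$ has total weight zero, $\ell(t)$ is the limit of the mean of $(\lambda_i/k+\delta)_+$.

First, $\ell(0)>0$. Indeed, some $s\in R_k$ has $\chi(s)-\tilde v(s)>-\delta k/2$, and $\chi-\tilde v\ge-Cq$ on $R_q$. The spaces $s^pR_q$, with $q/p$ small and fixed, therefore make a positive contribution.

Next we bound $\ell(t)$ from below. We have
$$\lambda_i=\max_{\dim U=i}\ \min_{U\setminus0}\,(\chi-\tilde v).$$
So the injection $\sigma^j\colon R_{0,b}\to R_{ja_0,b+jb_0}$ shows that the $i$th value on the target exceeds that on the source by at least $j\gamma$. On the source $\lambda_i\le0$, whence
$$(\lambda_i+j\gamma+\delta b)_+\ge\Big(1+\frac{j\gamma}{\delta b}\Big)(\lambda_i+\delta b)_+.$$
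Letting $j,b\to\infty$ with small fixed ratio gives
\begin{equation}\label{gain}
\ell(t)\ge(1-C_1t)\Big(1+\frac{\gamma t}{a_0r\delta}\Big)\ell(0).
\end{equation}
The factor $1-C_1t$ accounts for the change in degree and dimension, so $C_1$ is independent of $\delta$.

Finally we bound $\ell(t)$ from above. The approximants of $\chi^\delta$ on $R$ are uniformly bounded. They satisfy $\varphi^\delta_l\le\varphi_l$ and $\varphi_l^\delta(v)\le\varphi(v)-\delta$. Apply Proposition \ref{flow} to get $\psi\le\varphi_l^\delta+tA$. The filtration defined by $\psi$ is at most $\chi$ by Proposition \ref{lower}, and at most $\tilde v-\delta k$ by evaluation at $v$. So $\cE(\psi)\le-\ell(t)$. Letting $l\to\infty$ gives
$$\ell(t)\le\ell(0)+O(t^{1+\alpha}).$$
For $\delta$ small enough, this contradicts \eqref{gain} as $t\to0$.
\end{proof}

\begin{theorem}\label{reduced}
The algebra $\cA=\gr_\chi B$ is reduced and has finitely many minimal primes. To each minimal prime $P$ corresponds a divisorial or trivial valuation $v_P$, with $\tilde v_P$ integer-valued on $B$, such that
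\begin{itemize}
\item[(i)] $\chi=\min_P\tilde v_P$ on $B$, and $P$ is the kernel of $\cA\to\gr_{\tilde v_P}B$;
\item[(ii)] $\cA/P$ and $\gr_{\tilde v_P}B$ have the same fraction field, which is finitely generated of transcendence degree $n+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $s\in B_a$ be non-zero, with $a\ge1$. The compact sets
$$\{v: v(s)+arA(v)+a\varphi_l(v)\le\chi(s)\}$$
are non-empty by Proposition \ref{lower}, and decrease along $l=2^i$. By Proposition \ref{upper}, their intersection is $T_s=\{v:\tilde v(s)=\chi(s)\}$. It lies in $\{A\le C_0\}$, with $C_0$ independent of $s$. Taking $v\in T_s$ gives $\chi(s^k)\le\tilde v(s^k)=k\chi(s)$. So $\cA$ is reduced.

Let $P$ be a minimal prime, and let $z$ range over the homogeneous elements of $B$ of positive degree with $\bar z\notin P$. Since $T_{zz'}\subset T_z\cap T_{z'}$, some $v_P$ lies in all the $T_z$. For non-zero homogeneous $f$, the integers $\chi(zf)-\chi(z)$ are at most $\tilde v_P(f)$. Choose $z$ attaining their maximum. Then $\overline{zf}\notin P$, because every element of $P$ is killed by an element outside $P$. Hence
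\begin{equation}\label{local}
\tilde v_P(f)=\max_z\,(\chi(zf)-\chi(z)).
\end{equation}
This gives (i) and the equality of fraction fields, and shows that $v_P$ is integer-valued.

An integer-valued valuation with $A<\infty$ is divisorial or trivial. Indeed, on a smooth model, blowing up a centre of codimension at least two lowers the log discrepancy relative to the model by at least one. This completes (ii).

For finiteness, put $\varphi^B(v)=\sup_{a,\,s\in B_a}(\chi(s)-v(s))/a$. Both $\varphi$ and $\varphi^B$ are asymptotic orders of graded sequences of ideals on $X\times\mathbb A^1$, up to sign and a constant. They are therefore continuous on $\{A\le C_0\}$, by \cite[Section 6.1]{JM} applied on a resolution. By Proposition \ref{upper}, $rA\ge\varphi^B-\varphi$. So the integer-valued $v$ with $A(v)\le C_0$ for which equality holds form a compact set, on which $A$ is continuous. This set contains every $v_P$.

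It is also discrete. On a smooth model where the centre of $v$ is a divisor or the whole variety, any other integer-valued $v'$ near $v$ has a strictly smaller centre. Thus $A(v')\ge A(v)+1$. Hence the set is finite.
\end{proof}

\subsection{The order of a vector field}

\begin{theorem}\label{order}
For every non-zero $D\in\fg$ and every minimal prime $P$ of $\cA=\gr_\chi B$, we have $\tilde v_P(D)=\chi(D)$. In particular, the leading term of $D$ acts non-trivially on $\cA/P$.
\end{theorem}

\begin{proof}
Put $j=\chi(D)$ and let $N$ be the leading term. By \eqref{local} and the Leibniz rule, $\tilde v_P(D)\ge j$ for all $P$. Equality holds on a non-empty set $\cP$ of minimal primes. If $N$ is not nilpotent on $\cA_1$, then $j=0$ and $D$ has a non-zero eigenvalue, so every $P$ lies in $\cP$.

Assume then that $N$ is nilpotent, and that some minimal prime is not in $\cP$. Put
$$x=\min_{P\in\cP}\tilde v_P,\qquad y=\min_{P\notin\cP}\tilde v_P,\qquad S=\gr_xB.$$
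Let $S^0\subset S$ be the image of $\cA$. We also write $N$ for the derivation of $S$ induced by $D$. Since $y(D)\ge j+1$, the element $u$ of Lemma \ref{move} fixes $y$. Thus
$$\chi=\min(x,y),\qquad u\chi=\min(ux,y).$$

\emph{Step 1. Let $e\in\cA_m$ be non-zero, with $Ne=0$ and $d=W(e)\ge1$. Then the image of $e$ in $S$ also has weight $d$.}

Write $e=N^db$ with $W(b)=-d$. Choose $\epsilon$ so that Lemma \ref{move} applies to $\chi$ and $x$ in degrees at most $2m$. By Lemma \ref{move}(ii) and Theorem \ref{reduced}, $\gr_\lambda\cA$ is reduced. In this algebra $\bar e\bar b\ne0$, since otherwise applying $N^d$ would give $\bar e^2=0$. Hence
\begin{equation}\label{powers}
\lambda\big((eb)^ke\big)=\epsilon d\quad\text{for all }k.
\end{equation}
Lift $e$ and $b$ to $s_+,s_-\in B_m\otimes\K$ with $\chi(s_\pm)=0$ and $u\chi(s_\pm)=\pm\epsilon d$. Their product $z$ satisfies $\chi(z)\ge0$, $u\chi(z)\ge0$ and $y(z)\ge\epsilon d>0$.

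If the image of $e$ had weight greater than $d$, there would be $s'$ with $x(s'-s_+)>0$ and $ux(s')>\epsilon d$. For large $k$ we would get $\chi(z^k(s'-s_+))>0$ and $u\chi(z^ks')>\epsilon d$. This contradicts \eqref{powers}.

\emph{Step 2. If $a\in S_m$ and $N^ia\in S^0$, then $a\in S^0+\ker N^{i+1}$.}

Let $d$ be maximal with $N^da\ne0$, and suppose $d>i$. Lift $N^ia$ to $a'\in\cA$ and put $e=N^{d-i}a'$. Then $Ne$ vanishes in $S$, and lies in every $P\notin\cP$. So $Ne=0$, and $W(e)\ge1$. The image of $e$ is $N^da$, so Step 1 gives $e\in N^d\cA$. We can therefore subtract an element of $S^0$ from $a$ and lower $d$. Repeating this proves the claim.

\emph{Step 3.} Let $b\in S$. Applying $D$ gains $j$ for $x$ and at least $j+1$ for $y$, so $N^i(bS^0)\subset S^0$ for some $i$. By Step 2,
\begin{equation}\label{absorb}
bS^0\subset S^0+\ker N^{i+1}.
\end{equation}
For $P\in\cP$, let $S_P\supset\cA/P$ be the image of $S$ in $\gr_{\tilde v_P}B$. On this domain $N$ is non-zero and locally nilpotent. So $-\deg_N$ is a divisorial valuation, where $\deg_Nf=\max\{d:N^df\ne0\}$. Refine it to a flag valuation $\nu$.

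By \eqref{absorb}, if $b\in S_P$ and $f\in\cA/P$ has $\deg_Nf>i$, then $\nu(bf)$ is the value of an element of $\cA/P$ of the same degree. Iterating, every finitely generated subsemigroup of the semigroup of $S_P$ has a translate inside the semigroup of $\cA/P$. The two cones are therefore equal. So are the two groups, since the fraction fields agree. Hence $e(S_P)=e(\cA/P)$.

Now $S$ embeds in $\prod_{P\in\cP}S_P$. On the other hand, $\cA$ contains the direct sum of the ideals $\Ann P$ over all minimal primes, and $\Ann P$ is isomorphic to a non-zero ideal of $\cA/P$. Thus
$$\sum_{\text{all }P}e(\cA/P)\le e(B)\le\sum_{P\in\cP}e(\cA/P),$$
a contradiction.
\end{proof}

Theorems \ref{reduced} and \ref{order}, applied to $\chi=W_D$, prove Theorem \ref{JM}.

\subsection{A uniform bound}

We shall pass to limits of functorial filtrations. The next result prevents relations from escaping to infinite degree in such a limit.

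\begin{proposition}\label{uniform}
For each $d$ there is $q(d)$ with the following property. Let $\chi$ be a functorial filtration and let $f_0,\dots,f_n\in B_d$ be algebraically independent. Then some non-zero polynomial $q$ of degree at most $q(d)$ satisfies $q(\bar f)\in P$, for every minimal prime $P$ of $\gr_\chi B$ modulo which the $\bar f_i$ are algebraically dependent.
\end{proposition}

\begin{proof}
Below, ``bounded'' means bounded in terms of $d$, and each such bound follows from B\'ezout's theorem. By including the variables as factors of $q$, we may assume that no $\bar f_i$ lies in $P$.

Put $z_i=\tau^{-\chi(f_i)}f_i$ and $U=\Spec\C[z_0^{\pm1},\dots,z_n^{\pm1},\tau]$, and let $U_0=\{\tau=0\}$. Let $U'$ be the normalisation of $U$ in $\Frac(B)(\tau)$, a cover of bounded degree. Write $y=v_P$. Extend $\tilde y$ to this field by
$$\hat y\Big(\sum s_{a,i}\tau^i\Big)=\min(\tilde y(s_{a,i})+i),\qquad s_{a,i}\in B_a.$$
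The centre of $\hat y$ on $U$ is the subvariety $Z_P\subsetneq U_0$ cut out by the relations among the $\bar f_i$ modulo $P$. We must show that the $Z_P$ all lie on one hypersurface of bounded degree.

The closure of the branch divisor of $U'$ over $U\setminus U_0$ meets $U_0$ in a hypersurface of bounded degree. We may discard the $Z_P$ contained in it. For the others, Abhyankar's lemma shows that near the centre of $\hat y$ the variety $U'$ is smooth and $\{\tau=0\}$ has a single component. The valuation $\hat v$ of this component, normalised by $\hat v(\tau)=1$, satisfies
\begin{equation}\label{dominates}
\hat y\ge\hat v\quad\text{on }\mathcal O(U')[\tau^{-1}].
\end{equation}
There are boundedly many choices of $\hat v$, so we fix one. Let $v$ be its restriction to $\C(X)$, which is divisorial or trivial.

Define $\theta$ by $\hat v(s)=v(s)+a(rA(v)+\theta)$ on $B_a$. Since $\hat v(f_0)=\chi(f_0)$, Proposition \ref{upper} gives $\varphi(v)\ge\theta$. So for any $\delta>0$ there are $k$ and $s\in R_k$ such that, for all the $P$ in question,
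$$y(s)+k\varphi(y)\ge\chi(s)\ge v(s)+k(\theta-\delta).$$

Let $\omega=\bigwedge_{i\ge1}d\log(f_i/f_0)$, a rational section of $K_X$. The number $\alpha_P=A(y)+y(\omega)$ is the log discrepancy of $\hat y$ with respect to $(U,U_0)$, so it is positive. Likewise $A(v)+v(\omega)=0$. The rational section $\zeta=f_0\omega^{-rd}$ of $dL$ therefore satisfies
$$y(\zeta)+d\varphi(y)=\chi(f_0)-rd\alpha_P,\qquad v(\zeta)+d\theta=\chi(f_0).$$
Take $\delta\le\frac12\min_P\alpha_P$. Then the rational function $g=s^d/\zeta^k$ has
$$y(g)-v(g)\ge kd(r\alpha_P-\delta)\ge k\alpha_P/2.$$

There is a non-zero form $q_1$ of bounded degree such that $q_1(f)s'/\zeta$ is integral over $\C[f]$ for all $s'\in R_d$. Then $q_1(f)^kg$ is integral over $\C[f]$. Its norm $p(f)$ is a polynomial of degree at most $Ck$, with $C$ bounded. The cofactor is integral, so \eqref{dominates} gives
$$\hat y(p(f))-\hat v(p(f))\ge k\alpha_P/2.$$
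Hence the regular function $\tau^{-\hat v(p(f))}p(f)$ has log canonical threshold at most $2/k$ along $Z_P$, with respect to $(U,U_0)$. By inversion of adjunction, its restriction to $U_0$ has multiplicity at least $k/2$ along each $Z_P$. This restriction is a non-zero polynomial of degree at most $Ck$.

If a polynomial of degree $e$ on $\C^{n+1}$ has multiplicity at least $\mu$ along a set, then that set lies on a hypersurface of degree at most $(n+1)e/\mu$. This is the theorem of Skoda and Waldschmidt \cite[Proposition 10.1.1]{La}. Here it gives the bound $2(n+1)C$.
\end{proof}

\section{The reductive envelope}

\subsection{Limits of functorial filtrations}

\begin{definition}
A \emph{limit} is an algebra $\cA=\gr_\kappa B$, where $\kappa$ is a multiplicative filtration with values in the lexicographically ordered group $\Z^\rho$, subject to the following condition. For every $m$ there are functorial filtrations $\chi$ with $\chi=\langle\xi,\kappa\rangle$ in degrees at most $m$, where $\xi\in\Q_{>0}^\rho$ and all the ratios $\xi_i/\xi_{i+1}$ can be taken arbitrarily large. We call such $\chi$ \emph{approximations of order $m$}.
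\end{definition}

For large ratios, $\cA$ and $\gr_\chi B$ agree in degrees at most $m$, together with their multiplication. So every limit is reduced, by Theorem \ref{reduced}. A limit is graded by $\Z^{1+\rho}$, the first factor being the degree. In this section, \emph{homogeneous} and \emph{weight} refer to this grading. We call a minimal prime $P$ \emph{large} if $\cA/P$ has transcendence degree $n+1$.

\begin{lemma}\label{large}
Let $P$ be a large prime of a limit $\cA$.
\begin{itemize}
\item[(i)] The field $\Frac(\cA/P)$ is finitely generated, and $\Ann P\ne0$.
\item[(ii)] The minimum $\kappa(D)=\min_s(\kappa(Ds)-\kappa(s))$ exists for all non-zero $D\in\fg$. The Lie algebra $\fa=\gr_\kappa\fg$ acts on $\cA$ by derivations, and acts faithfully on $\cA/P$. For approximations of high order and large ratios, $\chi(D)=\langle\xi,\kappa(D)\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
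Choose $f_0,\dots,f_n\in B_d$ whose leading terms are algebraically independent modulo $P$. Since $\dim\cA_m=O(m^n)$, the $\C[\bar f]$-module $\cA$ has finite rank. So the field is finitely generated, and the $\bar f_i$ are independent modulo only finitely many minimal primes.

Take finitely many torsion elements of this module. They remain torsion in an approximation of high order. As $\gr_\chi B$ is reduced, Proposition \ref{uniform} shows that they are killed by a non-zero polynomial of degree at most $q(d)$, and the same then holds in $\cA$. Such polynomials lie in a finite-dimensional space. So a single $q(\bar f)\ne0$ kills all the torsion of $\cA$. Only finitely many minimal primes do not contain $q(\bar f)$, and $P$ is one of them. Hence some homogeneous $z\notin P$ lies in all the other minimal primes, and $zP=0$. This proves (i).

Fix $m\ge d$ and take an approximation $\chi$ of much higher order. We have $q(\bar f)z\ne0$ for every non-zero $q$ of degree at most $q(d)$. By Proposition \ref{uniform}, $\gr_\chi B$ has a minimal prime $P'\not\ni z$ modulo which the $\bar f_i$ are independent. It contains $P_d$, since $zP=0$.

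By Theorem \ref{order}, the $\chi$-leading term $N$ of $D$ is non-zero modulo $P'$. The $\bar f_i$ form a transcendence basis there, so $N\bar f_i\notin P'$ for some $i$. Thus $\chi(D)$ is attained in degree $d$, as is the minimum of $\kappa(Ds)-\kappa(s)$ over degrees at most $m$. Moreover $N\bar f_i\notin P$. As $m$ is arbitrary, (ii) follows.
\end{proof}

\begin{definition}
A \emph{component} is a limit $\cA$ together with a large prime $P$, for which there is a non-zero homogeneous alternating map $\Theta\colon\cA^{n+1}\to\Ann P$ that is a derivation in each variable.
\end{definition}

The ring $B$ with the zero ideal is a component. To obtain $\Theta$, clear denominators in a Jacobian determinant.

Let $(\cA,P)$ be a component and put $E=\cA/P$. Let $N\in\fa$ be non-zero, homogeneous, and nilpotent on each $\cA_m$. Put $W=W_N$ and $\cA'=\gr_W\cA$. By Lemmas \ref{large}(ii) and \ref{move}(ii), $\cA'$ is a limit, with filtration $s\mapsto(\kappa(s),W(\bar s))$. In particular it is reduced.

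Let $Q$ be a minimal prime of $\cA'$. The localisation at $Q$ of the Rees algebra of $W$ then has maximal ideal generated by the Rees parameter. The order of vanishing defines a semivaluation $w_Q\colon\cA\to\Z\cup\{\infty\}$, given on homogeneous elements by the analogue of \eqref{local} with a supremum. We have $W=\min_Qw_Q$, and $w_Q(f)=W(f)$ exactly when $\bar f\notin Q$. We call $Q$ \emph{regular} if $w_Q$ is finite on some value of $\Theta$.

\begin{lemma}\label{step}
Regular primes exist. If $Q$ is regular, then $w_Q$ is a valuation on $E$, the algebras $\cA'/Q\subset\gr_{w_Q}E$ have the same fraction field, and $(\cA',Q)$ is a component.
\end{lemma}

\begin{proof}
If $\sigma$ is a non-zero value of $\Theta$, any $Q\not\ni\bar\sigma$ is regular.

An alternating multiderivation $\cA^{n+1}\to\Ann P$ kills $P$, and is determined by its value on a transcendence basis of $E$. So those of a given degree form a finite-dimensional space, on which $N$ acts nilpotently. Evaluation commutes with $N$, so for some $C$ we have
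$$W(\Theta(f_0,\dots,f_n))\ge\sum W(f_i)-C.$$
After localising, the same inequality holds for every $w_Q$.

Let $Q$ be regular and let $\mathfrak p=\{w_Q=\infty\}$. By the inequality, $\Theta$ descends to a non-zero multiderivation of $\cA/\mathfrak p$. This domain therefore has transcendence degree at least $n+1$. Also $\mathfrak p\supset P$, because the values of $\Theta$ kill $P$. Hence $\mathfrak p=P$. The fraction fields agree as in Theorem \ref{reduced}. The $w_Q$-leading term of $\Theta$ is a non-zero alternating multiderivation of $\gr_{w_Q}E$, so $Q$ is large.

By Lemma \ref{large}(i), there is a homogeneous $z\in\cA$ with $0\ne\bar z\in\Ann Q$. Then $w_Q(z)=W(z)$, and $w_{Q'}(z)\ge W(z)+1$ for all $Q'\ne Q$. For large $k$, the $W$-leading term of $z^k\Theta$ therefore vanishes modulo every $Q'\ne Q$. So it takes values in $\Ann Q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

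Let $(\cA,P)$ be a component and $E=\cA/P$. Its \emph{rank} is the rank of the group generated by the weights of $E$, which is at most $n+1$.

Let $\overline E_m$ consist of the fractions $f$ of degree $m$ such that $ef^k\in E$ for all $k$, for some non-zero $e\in E$. The values of a flag valuation on $\overline E=\bigoplus\overline E_m$ lie in the closed cone of $E$. So each $\overline E_m$ is finite-dimensional. The degree-preserving automorphisms of $\overline E$ are determined by their action in bounded degree, and form a linear algebraic group. Automorphisms of $E$ extend to $\overline E$. Hence so do the weight grading and, by exponentiating, all derivations of degree zero.

Let $\Phi$ be the $\Q$-span of the weights of $\fa$. Let $\fh\supset\fa$ be spanned by the degree zero derivations of $\overline E$ with weights in $\Phi$. It is the Lie algebra of the centraliser of a torus. Let $\fn$ be the Lie algebra of the unipotent radical of this centraliser. Equivalently, $\fn$ is the largest ideal of $\fh$ consisting of nilpotent elements.

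Among the components of maximal rank, choose one with $\dim(\fa\cap\fn)$ minimal.

\begin{proposition}
For this component, $\fa\cap\fn=0$.
\end{proposition}

\begin{proof}
Otherwise, take a non-zero homogeneous $N\in\fa\cap\fn$. It is nilpotent on each $\cA_m$. This is clear if its weight is non-zero. If its weight is zero, then $N$ is induced by some $D\in\fg$ preserving $\kappa$. The semisimple part of $D$ induces that of $N$, which thus lies in $\fa$. It vanishes on $E$, so it is zero by Lemma \ref{large}(ii).

Form $\cA'=\gr_W\cA$, and let $Q$ be regular. By Lemma \ref{step} and the maximality of the rank, there is a linear form $\ell_Q$ with $w_Q(f)=\ell_Q(\wt f)$ for all non-zero homogeneous $f\in E$. So $\gr_{w_Q}E=E$, and $\cA'/Q$ is a subalgebra of $E$ with the same fraction field and the same rank. It is spanned by the images of the homogeneous $f\in\cA$ with $W(f)=\ell_Q(\wt f)$.

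Let $D\in\fa$ be non-zero of weight $\alpha$. By Lemma \ref{large}(ii) for $\cA'$, its $W$-leading term acts non-trivially on $\cA'/Q$. So this leading term acts as the restriction of $D$, and $\ell_Q(\alpha)=W(D)$. Thus the Lie algebra attached to $(\cA',Q)$ is again $\fa$, and \emph{all the forms $\ell_Q$ agree on $\Phi$}.

Fix a regular $Q_0$ and put $E'=\cA'/Q_0$. The closed convex cone
$$\Sigma=\{\mu:\ell_{Q_0}(\mu)\le\ell_Q(\mu)\text{ for all regular }Q\}$$
is invariant under translation by $\Phi$. We claim that
\begin{equation}\label{cone}
\overline{E'}=\bigoplus_{\mu\in\Sigma}\overline E_\mu.
\end{equation}
The weights of $E'$ lie in $\Sigma$, which gives one inclusion.

For the other, let $\sigma$ be a non-zero homogeneous value of $\Theta$. On $\sigma\cA$, the filtration $W$ is the minimum of the $w_Q$ over regular $Q$ alone. So every homogeneous element of $\sigma E$ with weight in $\Sigma$ lies in $E'$. Now let $f\in\overline E_\mu$ with $\mu\in\Sigma$, and choose a homogeneous $e\ne0$ with $ef^k\in E$ for all $k$. As the fraction fields agree, $\sigma eE\cap E'$ contains a homogeneous $e'\ne0$. Then $e'f^k$ lies in $\sigma E$ and has weight in $\Sigma$, so it lies in $E'$ for all $k$. This proves \eqref{cone}.

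Let $\fh'$ and $\fn'$ be the Lie algebras attached to $(\cA',Q_0)$. By \eqref{cone}, $\fh$ preserves $\overline{E'}$, so $\fh\subset\fh'$. This inclusion respects Jordan decompositions, so $\fh\cap\fn'\subset\fn$. Hence $\fa\cap\fn'\subset\fa\cap\fn$.

But $\fsl_2$ acts on $\cA'$, and hence on $E'$, through derivations with weights in $\Phi$. So $N$ belongs to an $\fsl_2$-triple in $\fh'$, and $N\notin\fn'$. This contradicts minimality.
\end{proof}

Let $\hat H$ be a Levi factor of the connected group with Lie algebra $\fh$. It contains the central $\mathbb G_m$ defining the degree, and we put $H=\hat H/\mathbb G_m$. Let $Y$ be the Proj of the algebra generated by $\overline E_{\le m}$, for large $m$. Then $\dim Y=n$ and $H$ acts faithfully on $Y$.

By the proposition, $\fa$ embeds in $\fh/\fn\cong\operatorname{Lie}\hat H$. Dividing by the Euler derivation, we obtain an embedding of $\gr\aut(X,L)=\fa/\C$ in $\operatorname{Lie}H$. The filtration can be made integer-valued by pairing $\kappa$ with a suitable $\xi$. This proves Theorem \ref{main}. \qed

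\section{Examples}\label{examples}

\subsection{Toric varieties}

Let $X$ be toric, with primitive ray generators $v_i$ and Cox coordinates $x_i$. For a monomial in $B$, let $\ell_i$ denote the exponent of $x_i$. Let $\alpha$ be a Demazure root, numbered so that $\langle\alpha,v_0\rangle=-1$ and $a_i=\langle\alpha,v_i\rangle\ge0$ for $i\ne0$. Its vector field is $D=\prod_{i\neq 0} x_i^{a_i}\,\partial/\partial x_0$. Put $J=\{i:a_i>0\}$.

\begin{proposition}\label{toric}
We have $a_i=1$ for all $i\in J$. For every root $\alpha'$, the number $\langle\alpha',v_i\rangle$ is independent of $i\in J$.
\end{proposition}

\begin{proof}
The Jordan blocks of $D$ are strings of monomials, so on monomials
$$W_D=\min_{i\in J}\lfloor\ell_i/a_i\rfloor-\ell_0.$$
Since $\gr_{W_D}B$ is reduced, $\min_{i\in J}\ell_i/a_i$ is always an integer. Each $i\in J$ attains this minimum on an open cone adjoining the $i$th facet. As $v_i$ is primitive, $a_i=1$. The valuations $\tilde v_P$ are therefore the $\ell_i-\ell_0$ for $i\in J$. The vector field of $\alpha'$ has order $\langle\alpha',v_i-v_0\rangle$ along them, and Theorem \ref{order} applies.
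\end{proof}

If the roots span, then $J$ has a single element, so $-\alpha$ is also a root. A complete toric $n$-fold with $n$ linearly independent roots of this kind is a product of projective spaces \cite{Ni}. This proves Theorem \ref{applications}(i).

\subsection{Projective bundles over $\pr^s$}\label{bundles}

The roots span for every bundle $\pr(\bigoplus\mathcal O(d_i))$ over $\pr^s$. Unless the $d_i$ are all equal, it is therefore K-unstable for every polarisation. This includes all the bundles $\pr(\mathcal O^{\oplus p}\oplus\mathcal O(d))$ with $d>0$, for which \cite{CD} computes the Loewy filtration in general and its Donaldson--Futaki invariant in special cases. The same conclusion holds for the cones $\pr(1,\dots,1,d)$ with $d\ge2$, and for the blow-up of $\pr^2$ at two points.

\subsection{Varieties with large automorphism group}

We prove Theorem \ref{applications}(ii). Take $H$ and $Y$ as in Theorem \ref{main}. By equivariant resolution we may assume that $Y$ is smooth. Suppose that $\dim\Aut(X,L)>n^2+2$, so that $\dim H>n^2+2$.

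A maximal compact subgroup of $H$ preserves a K\"ahler metric on $Y$. Its isotropy group at a general point is a subgroup of $U(n)$ of dimension greater than $(n-1)^2+1$. Such a subgroup preserves no proper complex subspace and no real form of $\C^n$, so it is irreducible over $\mathbb R$. Hence $Y$ is homogeneous, and is an irreducible Hermitian symmetric space of compact type. In the list of these spaces, only $\pr^n$ has an automorphism group of dimension greater than $n^2+2$.

So $\gr\aut(X,L)$ is a subalgebra of $\fsl_{n+1}$ of codimension less than $2n-2$. If it is proper, it is too large to be irreducible, and the subspace it fixes must be a line or a hyperplane. Its image in the corresponding $\fsl_n$ has codimension less than $n-1$, and so is everything. In all cases it contains $\fsl_n$. Semisimple subalgebras persist under deformation \cite{PR}, so $\aut(X,L)$ contains $\fsl_n$.

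For $n=2$ the subalgebra cannot be proper, so $\fsl_3$ acts and $X\cong\pr^2$. For $n\ge3$, the general $SL_n$-orbit in $X$ is one of the following:
\begin{itemize}
\item $\pr^{n-1}$, in which case $X$ is the product of $\pr^{n-1}$ and a curve;
\item the flag threefold or the Grassmannian $\operatorname{Gr}(2,4)$;
\item a $\mathbb G_m$-bundle over $\pr^{n-1}$, in which case $X$ is $\pr(\mathcal O\oplus\mathcal O(d))$ or $\pr(1,\dots,1,d)$, with $d\ge1$.
\end{itemize}
In the first two cases $\dim\Aut(X,L)\le n^2+2$. In the last, Section \ref{bundles} leaves only $\pr^n$. This proves (ii).

The argument also shows that $\dim H\le n(n+2)$ in all cases. Since $H$ has rank at most $n$, its Borel subgroups have dimension at most $n(n+3)/2$. The graded algebra of a solvable Lie algebra is solvable, so (iii) follows from Theorem \ref{main}.

\end{document}
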